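\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\tD}{\widetilde{D}}

\begin{document}

\title[Configuration Spaces Relative to a Subscheme]{Fulton--MacPherson Configuration Spaces Relative to an Arbitrary Subscheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be any proper closed subscheme of a nonsingular variety $X$. We compactify the space of $n$ distinct labeled points of $X\setminus D$ by a nonsingular variety with normal crossing boundary, which carries a flat family of stable degenerations of $X$ with double points only. Kim and Sato did this for nonsingular $D$. When the components of $D$ intersect cleanly, we give an explicit wonderful compactification with further properties. These further properties cannot be achieved for a cuspidal curve.
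\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{intro}
Let $X$ be a connected nonsingular complex variety of dimension $d\ge1$, and let $D$ be a nonempty closed subscheme of smaller dimension. Put $N=\{1,\dots,n\}$ and $U=(X\setminus D)^n$. Let $U^\circ\subset U$ be the locus where the $n$ points are distinct.

For nonsingular $D$, Kim and Sato \cite[Theorems 1 and 2]{KS} compactified $U$ and $U^\circ$ by nonsingular varieties with normal crossing boundary. Each carries a flat family of stable degenerations of $X$, with double points only, in which the labeled points stay away from $D$. We remove the hypothesis on $D$, which may now be singular, reducible or nonreduced. We construct:
\begin{itemize}
\item a compactification $X_D^{\{n\}}$ of $U$;
\item a compactification $X_D\{n\}$ of $U^\circ$.
\end{itemize}
A \emph{compactification} of $V=U$ or $U^\circ$ means a variety $M$ with a projective morphism to $X^n$ which is an isomorphism over $V$.

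Our degenerations are those of Fulton and MacPherson \cite{FM,KKO}. An \emph{FM degeneration} $F\ra X$ is obtained from $X$ by repeating the following operation: blow up a nonsingular point $x$ and attach $\PP(T_x\oplus\CC)$ along $\PP(T_x)$. The components of $F$ form a tree whose root is the transform of $X$. The other components are called \emph{screens}.

A \emph{family} over $M$ is a projective morphism $W\ra M\times X$, an isomorphism over $V\times X$, with the following properties.
\begin{itemize}
\item The fibers of $W\ra M$ are FM degenerations. \'Etale locally, $W$ is smooth over $M$ or over $\{u_1u_2=\tau\}\subset M\times\Aff^2$, where $\tau$ is a function on $M$. In particular $W\ra M$ is flat.
\item The tautological sections over $V$ extend to sections $\sigma_1,\dots,\sigma_n$ of the smooth locus of $W\ra M$. Every end screen carries one of these labeled points.
\end{itemize}
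Let $\tD\subset W$ be the scheme-theoretic closure of $V\times D$. Following \cite[\S3.1]{KS}, we call a fiber $F$ \emph{stable} if the identity is the only automorphism of $F$ over $X$ which fixes the labeled points and preserves $F\cap\tD$. This intersection is taken as a scheme. In \cite{KS} it is always reduced.

\begin{Thm}\label{A}
For every $D$ there is a compactification $X_D^{\{n\}}$ of $U$ with the following properties.
\begin{enumerate}
\item It is nonsingular.
\item It carries a family whose fibers are stable and whose labeled points are away from $\tD$. Moreover $\tD$ is flat over $X_D^{\{n\}}$.
\item Its boundary is a simple normal crossing divisor. The boundary is the union of effective divisors $R_S$, $\emptyset\ne S\subset N$, where $R_S$ is supported on the locus of fibers having a screen with label set $S$.
\item If $R_{S_1},\dots,R_{S_a}$ have a common point, then any two of the $S_i$ are disjoint or comparable. The converse holds if $D$ is reduced of positive dimension.
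\end{enumerate}
\end{Thm}

\begin{Thm}\label{B}
For every $D$ there is a compactification $X_D\{n\}$ of $U^\circ$, dominating $X_D^{\{n\}}$, with the following properties.
\begin{enumerate}
\item It is nonsingular.
\item It carries a family whose fibers are stable and whose labeled points are \emph{distinct} and away from $\tD$. Moreover $\tD$ is flat over $X_D\{n\}$.
\item Its boundary is a simple normal crossing divisor. The boundary is the union of the pullbacks of the $R_S$ and of effective divisors $Q_I$, $I\subset N$, $|I|\ge2$.
\item Suppose $R_{S_1},\dots,R_{S_a},Q_{I_1},\dots,Q_{I_b}$ have a common point. Then any two $S_i$, and any two $I_j$, are disjoint or comparable, and each $I_j$ is disjoint from or contained in each $S_i$. The converse holds if $D$ is reduced of positive dimension.
\end{enumerate}
\end{Thm}

Normal crossing compactifications exist by resolution of singularities, so the substance of these theorems is in part (2). The fibers degenerate $X$ itself, they have only double points, and they have no automorphisms. The spaces depend on choices of blowups, and we do not claim that they represent a functor. The $R_S$ cannot be irreducible in general, since $X_D^{\{1\}}$ is a log resolution of $(X,D)$.

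For an arrangement no choices are needed. Call $D$ \emph{clean} if it is reduced and all scheme-theoretic intersections of one or more of its irreducible components are nonsingular. Simple normal crossing divisors and subspace arrangements are clean. Let $\cS$ be the set of connected components of these intersections. For $G\in\cS\cup\{X\}$ and $\emptyset\ne I\subset N$ put
\[ G_I=\{x\in X^n \mid x_i=x_j\in G \text{ for all } i,j\in I\}. \]
Then:
\begin{itemize}
\item Let $X_\cS^{\{n\}}$ be the closure of $U$ in $X^n\times\prod\Bl_{G_I}X^n$, the product taken over all $G\in\cS$ and all $I$.
\item Let $X_\cS\{n\}$ be the closure of $U^\circ$ in the product which also includes the factors with $G=X$, $|I|\ge2$.
\end{itemize}

\begin{Thm}\label{C}
Let $D$ be clean, and let $M$ be $X_\cS^{\{n\}}$ or $X_\cS\{n\}$.
\begin{enumerate}
\item The variety $M$ is nonsingular.
\item It carries a family $W$ whose labeled points are away from $\tD$, and are distinct in the second case. The total space $W$ is nonsingular. The transform of each $G\in\cS$ is flat over $M$ and transversal to the double loci. The fibers are stable even when $F\cap\tD$ is regarded only as a set.
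\item The boundary is a union of nonsingular irreducible divisors meeting transversally, one for each $G_I$ in the product.
\item A set of these divisors has a common point if and only if each pair $G_I,H_J$ in it satisfies one of the following:
\begin{itemize}
\item one of $G_I$, $H_J$ contains the other;
\item $I\cap J=\emptyset$, and $G$ and $H$ are not one and the same point.
\end{itemize}
\end{enumerate}
\end{Thm}

One would like the properties in Theorem \ref{C} (2) for every $D$. Proposition \ref{cusp} shows that this is impossible for a plane cusp. There $\tD$ must contain a double curve, stability must use the scheme structure of $F\cap\tD$, and the total space in Theorem \ref{A} must be singular.

\medskip

Abramovich and Fantechi \cite{AF} extended the first theorem of \cite{KS} to stacks and to degenerations, and Routis \cite{Ro} introduced weights. In both papers the divisor is nonsingular. The closest earlier result is that of Mok \cite{Mok}, who treats simple normal crossing divisors by expanding $X$ along their components. Where $k$ components meet, the resulting fibers are singular like a product of $k$ nodes. Thus Theorem \ref{C} is new also for normal crossing divisors, because its fibers have double points only. By resolution, it applies to the configuration spaces of every nonsingular variety.

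We insert screens at points of $D$, instead of expanding along $D$. This idea is modeled on Kontsevich's real compactification for the half-plane \cite{Kon}; see \cite{CILW} for manifolds with boundary. For finite reduced $D$, the spaces of Theorem \ref{C} are those of \cite{KS}. For nonsingular $D$ of positive dimension the two constructions differ.

Theorem \ref{C} uses L.~Li's wonderful compactifications \cite{Li}, which build on \cite{DP,MP}. The new ingredient in Theorems \ref{A} and \ref{B} is the \emph{scale} of a section (Lemma \ref{scale}). It determines the size of the screen to be inserted when a point approaches $D$. The obvious choice, the distance to $D$, may be a fractional power of the parameter. The scale is a divisor on the base, and the limit of $D$ still rigidifies the screen.

\subsection{Notation}
\begin{itemize}
\item Closures are scheme-theoretic. A subscript $m$ denotes the fiber over a closed point $m$ of the base.
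\item The \emph{affine part} of a screen is $\PP(T_x\oplus\CC)\setminus\PP(T_x)$. Its \emph{label set} consists of the $i$ such that the $i$-th point lies on the screen or on one of its descendants.
\item A \emph{modification} of $M$, relative to a dense nonsingular open set $V$, is a projective morphism $M'\ra M$ from a nonsingular variety which is an isomorphism over $V$.
\end{itemize}

\section{Proof of Main Theorems}

The stability assertions are proved in subsection \ref{stable}. Everything else is proved in this section.

\subsection{Wonderful Compactifications and Flattening}\label{recall}
Let $\cG$ be a finite set of nonsingular irreducible proper closed subvarieties of a nonsingular variety $Y$, all of whose scheme-theoretic intersections are nonsingular. The \emph{factors} of a connected component $K$ of such an intersection are the minimal members of $\cG$ containing $K$. The set $\cG$ is a \emph{building set} if the factors of each $K$ meet transversally, with $K$ as a component of their intersection. A subset of $\cG$ is \emph{nested} if there is a chain $K_1\subset\dots\subset K_l$ such that each member of the subset is a factor of some $K_a$.

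\begin{Thm}[{\cite[Theorem 1.2, Proposition 2.13, \S5.4]{Li}}]\label{Li}
For a building set $\cG$, the closure $Y_\cG$ of $Y\setminus\bigcup\cG$ in $Y\times\prod_{\alpha\in\cG}\Bl_\alpha Y$ is nonsingular. It is the iterated blowup along the transforms of the members of $\cG$, in any order in which smaller members come first. Its boundary is a union of nonsingular irreducible divisors $B_\alpha$, $\alpha\in\cG$, meeting transversally. A set of them has a common point exactly when it is nested.
\end{Thm}

Li's proof assumes that the intersections are connected, which can be arranged Zariski locally on $Y$. We need the following consequence for the ideal $\mathcal I_\alpha$ of $\alpha\in\cG$:
\begin{equation}\label{ideal}
\mathcal I_\alpha\cdot\cO_{Y_\cG}=\cO\Bigl(-\sum_{\beta\subset\alpha}B_\beta\Bigr).
\end{equation}
Indeed, the left side is invertible and is trivial off the boundary. The centers preceding $\beta$ miss the generic point of $\beta$. Hence the order of $\mathcal I_\alpha$ along $B_\beta$ equals its order along $\beta$, which is $1$ if $\beta\subset\alpha$ and $0$ otherwise.

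We also use resolution of singularities \cite[Chapter 3]{Kol} and the following two facts.

(F) Let $Z\ra M$ be of finite type and flat over $V$. After a modification of $M$, the closure of $Z|_V$ in the pullback of $Z$ is flat \cite[I, Th\'eor\`eme 5.2.2]{RG}. A flat $M$-scheme is the closure of its part over any dense open set, so from then on this closure commutes with modifications.

(Q) Let $f:Z\ra M$ be proper and flat, and let $L$ be a line bundle on $Z$. There is a coherent sheaf $\cQ$ on $M$ with $f_*(L\otimes f^*\mathcal N)=\mathcal{H}om(\cQ,\mathcal N)$, functorially in quasi-coherent $\mathcal N$. Its formation commutes with base change \cite[III, 7.7.6 and 7.7.9]{EGA}.

\subsection{Screens and Scales}
Let $M$ be a nonsingular variety and $\pi:W\ra M$ a flat separated morphism of finite type. Let $\sigma$ be a section along which $\pi$ is smooth of relative dimension $d$. Put $\widehat W=\Bl_{\sigma(M)}W$, with exceptional divisor $E$ cut out by the section $e$ of $\cO(E)$. Let $R$ be an effective divisor on $M$, cut out by the section $r$ of $\cO(R)$, and put $W'=\Bl_{\sigma(R)}W$.

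\begin{Lemma}\label{screen}
\begin{enumerate}
\item The morphism $W'\ra M$ is flat, and its formation commutes with modifications. For $m\in R$, the fiber $W'_m$ is $W_m$ with a screen inserted at $\sigma(m)$. The new singularities have the form $u_1u_2=r$.
\item A section which agrees with $\sigma$ on $R$ lifts to the affine parts of the new screens. The ideal of the subscheme of $M$ on which two such sections agree gets divided by $r$.
\item The complement in $W'$ of the lift of $\sigma$ is the hypersurface $es=r$ in the total space of the line bundle $\cO(R-E)$ over $\widehat W$. Here $s$ is the fiber coordinate.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose local generators $z_1,\dots,z_d$ of the ideal of $\sigma(M)$. They define an \'etale map to $M\times\Aff^d$. The sequence $(z,r)$ is regular, so $W'\subset W\times\PP^d$ is defined by the proportionality of $(z,r)$ and $(v,s)$. The chart $s=1$ has relative coordinates $v=z/r$, and $\sigma$ lifts to $v=0$. In the chart $v_p=1$ we have $z=z_pv$, and the only equation is $z_ps=r$. Here $z_p$ is a local equation of $E$. All assertions follow from these charts.
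\end{proof}

Now let $V\subset M$ be dense and open. Let $Z_V\subset\pi^{-1}(V)$ be a closed subscheme which is flat over $V$ and disjoint from $\sigma$. Write $Z$ and $\widehat Z$ for its closures in $W$ and $\widehat W$. Note that $e$ is a nonzerodivisor on $\widehat Z$. We call $R$ a \emph{scale} of $\sigma$ if:
\begin{itemize}
\item $\widehat Z$ is flat over $M$;
\item $r=eh$ on $\widehat Z$, for a section $h$ of $\cO(R-E)|_{\widehat Z}$;
\item for every $m\in R$, the restriction of $h$ to the scheme $\widehat Z_m$ is not zero.
\end{itemize}
For $m\in R$ we have $eh=0$ on $\widehat Z_m$, so $h$ vanishes off $E$. The last condition therefore says that $h$ is nonzero on every neighborhood of $E$ in $\widehat Z_m$. This nonzero section may be nilpotent.

\begin{Lemma}\label{scale}
\begin{enumerate}
\item A scale is unique and has support $\sigma^{-1}(Z)$. Its pullback under a modification is a scale.
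\item If $R$ is the scale, then the closure of $Z_V$ in $W'$ is the graph $s=h$ over $\widehat Z$. In particular it is disjoint from the lift of $\sigma$.
\item If $Z\ra M$ is proper and surjective, then a scale exists after a modification.
\item Suppose $Z\ra M$ is flat, and is smooth at the points of $Z\cap\sigma(M)$. If the scheme $\sigma^{-1}(Z)$ is a Cartier divisor, then it is the scale.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $m\notin R$, then $e$ has no zero on $\widehat Z_m$. If $m\in R$, then $\widehat Z_m$ meets $E$, as we just saw. Since $\widehat Z\ra Z$ is surjective, the support of $R$ is $\sigma^{-1}(Z)$.

Let $R_1$ be a second scale, with sections $r_1$ and $h_1$. Locally on $M$, put $g=r_1/r$. Then $h_1=gh$ wherever $g$ is regular. If $g$ vanished along a prime divisor, that divisor would lie in $R_1$, and $h_1$ would vanish on the fiber over a general point of it. So $g$ has no zeros, and by symmetry no poles. The last assertion follows from (F).

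(2) By Lemma \ref{screen} (3), the graph lies in $W'$ and misses the lift of $\sigma$. It is proper over $W$, hence closed in $W'$. It is flat over $M$ and equals $Z_V$ over $V$. So it is the closure of $Z_V$.

(3) By (F) we may assume that $\widehat Z\ra M$ is flat. Being proper and surjective, it is faithfully flat. Apply (Q) to $L=\cO(-E)|_{\widehat Z}$. Over $V$, the section $e^{-1}$ of $L$ is nonzero on each fiber, so it gives a surjection $\cQ|_V\ra\cO_V$. This is a section over $V$ of $\operatorname{Proj}\operatorname{Sym}\cQ\ra M$. Replace $M$ by a resolution of the closure of this section.

We now have an invertible quotient $\cQ\ra\Lambda$. It corresponds to a section $h$ of $L\otimes\Lambda$ which is nonzero on \emph{every} fiber of $\widehat Z\ra M$. Over $V$ we have $eh=r$, where $r$ is a trivializing section of $\Lambda|_V$. Write $r=a/b$ locally on $M$. The equation $b\,eh=a$ holds over $V$, hence on $\widehat Z$. Faithful flatness gives $a\in b\cO_M$. So $r$ is a regular section of $\Lambda$, and its divisor is a scale.

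(4) Put $R=\sigma^{-1}(Z)$ and work near $\sigma(m)$, $m\in R$. Choose equations $f_1,\dots,f_c$ of $Z$, with independent differentials along the fibers, such that $\sigma^*f_1=-r$ and $\sigma^*f_p=0$ for $p>1$. Take $z_1=f_1+r$ and $z_p=f_p$ for $1<p\le c$. The subscheme
\[ \{v_1=s,\ v_2=\dots=v_c=0\}\subset W' \]
is flat over $M$, so it is the closure of $Z_V$. It misses $v=0$ and is the graph of $h=v_1$ over $\widehat Z$. Its fiber over $m$ contains a point with $s\ne0$. Hence $R$ is the scale.
\end{proof}

\subsection{Proof of Theorem \ref{A} and Inductive Construction of $X_D^{\{n\}}$}\label{proofA}
We may assume that $X$ is complete. Otherwise, run the construction for a nonsingular completion of $X$ and the closure of $D$, and keep the parts lying over $X^n$ and $X$. Scales remain scales under this restriction, by the remark preceding Lemma \ref{scale}.

Start with $M=X^n$ and $W_n=M\times X$. By descending induction we construct families $W_k$, $0\le k\le n$, over modifications of $M$. Let $Z_k\subset W_k$ be the closure of $U\times D$. We require:
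\begin{itemize}
\item[$(P_k)$] At most $k$ of the sections pass through any one point of $Z_k$.
\end{itemize}
Whenever we modify $M$, we pull back all families and divisors constructed so far, take the closures $Z_k$ anew, and keep the notation. This preserves $(P_k)$. It also preserves scales and the blowups below, by Lemmas \ref{screen} (1) and \ref{scale} (1).

Property $(P_n)$ is trivial. Suppose $W_k$ is given, with $k\ge1$. By Lemma \ref{scale} (3), we may assume that each $\sigma_i$ has a scale $\Gamma_i$ with respect to $Z_k$. For $|S|=k$, let $\Theta_S\subset M$ be the subscheme on which the $\sigma_i$, $i\in S$, agree. (It is $M$ if $k=1$.) Define the subscheme
\[ R_S=\Theta_S\cap\bigcap_{i\in S}\Gamma_i . \]
It is disjoint from $U$, so after a modification it is a Cartier divisor.

The subscheme $\sigma_i(R_S)$ of $W_k$ is independent of $i\in S$. By Lemma \ref{scale} (1), its points are the points of $Z_k$ through which all the $\sigma_i$, $i\in S$, pass. By $(P_k)$ it misses the other sections. So these subschemes are disjoint for different $S$. Let $W_{k-1}$ be the blowup of $W_k$ along all of them. By Lemma \ref{screen} it is a family, with a new screen of label set $S$ over each point of $R_S$.

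The following observation is used twice.
\begin{itemize}
\item[$(*)$] If $m\in R_S$ and the points $\sigma_i(m)$, $i\in S$, all coincide in $W_{k-1}$, then $R_S=\Gamma_i$ near $m$ for some $i\in S$.
\end{itemize}
To see this, let $r$ be an equation of $R_S$ at $m$. By Lemma \ref{screen} (2), the ideal of $\Theta_S$ lies in $\mathfrak m_m r$. By Nakayama's lemma the equations of the $\Gamma_i$ generate $(r)$. In a local ring, one of them then generates it.

Suppose that the sections $\sigma_i$, $i\in S$, with $|S|=k$, pass through one point of $Z_{k-1}$ over $m$. They then pass through one point of $Z_k$, so $m\in R_S$. By $(*)$ and Lemma \ref{scale} (2), one of them misses $Z_{k-1}$ over $m$. This contradiction proves $(P_{k-1})$.

By $(P_0)$, the sections of $W_0$ miss $\tD=Z_0$. Modify $M$ so that $\tD$ is flat, and then so that $M\setminus U$ is a simple normal crossing divisor. The result is $X_D^{\{n\}}$, with the family $W_0$.

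If $m$ lies on no $R_S$, its fiber is $X$ and the labeled points miss $D$, so $m\in U$. This proves (3). The label sets of two screens of one fiber are disjoint or comparable, which proves the first half of (4). The converse is proved at the end of subsection \ref{proofC}.

\subsection{Proof of Theorem \ref{B} and Inductive Construction of $X_D\{n\}$}\label{proofB}
Start from the family just constructed, and use modifications relative to $U^\circ$. We separate the sections as in \cite{FM}.

Suppose that at most $k$ sections pass through any point, where $k\ge2$. For $|I|=k$, let $Q_I$ be the subscheme on which the $\sigma_i$, $i\in I$, agree. After a modification it is a Cartier divisor. The centers $\sigma_i(Q_I)$, $i\in I$, are disjoint from $\tD$, from the other sections, and from each other for different $I$. Blow them up. By Lemma \ref{screen} (2), the sections indexed by $I$ no longer have a common point. So at most $k-1$ sections pass through any point.

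After the steps $k=n,\dots,2$ the sections are disjoint, and $\tD$ is unchanged. A last modification makes the boundary a simple normal crossing divisor, and gives $X_D\{n\}$.

Part (3) follows as before. The screens over the $Q_I$ are inserted after those over the $R_S$, each at a point common to the sections indexed by $I$. This gives the first half of (4). The converse is again proved below.

\subsection{Proof of Theorem \ref{C} and Inductive Construction of Its Family}\label{proofC}
Let $\cG$ be the set of the $G_I$ occurring in the definition of $M$. For members of $\cG$, we have $G_I\subset H_J$ if and only if $G\subset H$ and $J\subset I$.

\begin{Prop}\label{building}
The set $\cG$ is a building set in $X^n$. Its nested subsets are those described in Theorem \ref{C} (4).
\end{Prop}

\begin{proof}
If $I$ meets $J$, then the scheme $G_I\cap H_J$ is the disjoint union of the $G'_{I\cup J}$, where $G'$ runs through the components of $G\cap H$. Also $G_I\cap G_J=G_{I\cup J}$ whenever $G$ is a point. So every component of an intersection of members has the form
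\[ K=G^1_{I_1}\cap\dots\cap G^a_{I_a}, \]
where the $I_p$ are disjoint and no point occurs twice among the $G^p$. This intersection is transversal, and it is a product of the $G^p$ and of copies of $X$. Two coordinates belonging to different factors of the product are not identically equal on $K$. Hence a member $H_J$ containing $K$ has $J\subset I_p$ and $H\supset G^p$ for some $p$. The factors of $K$ are thus the $G^p_{I_p}$, and $\cG$ is a building set.

Let $G_I$ be a factor of $K$, and let $H_J$ be a factor of $K'\supset K$. Then $H_J$ contains a factor of $K$. If it contains $G_I$, the first alternative of (4) holds. If it contains another factor, the second holds.

Conversely, suppose that all pairs in a subset satisfy (4). Divide the subset into layers by repeatedly removing all minimal members. The members of one layer are incomparable, so they satisfy the second alternative and are the factors of their intersection. These intersections form a chain.
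\end{proof}

Parts (1), (3) and (4) of Theorem \ref{C} now follow from Theorem \ref{Li}.

For (2), list $\cG$ as $\alpha_1,\dots,\alpha_l$, with smaller members first. We construct families $W^0=M\times X,\ W^1,\dots,W^l$ with nonsingular total spaces. For $H\in\cS\cup\{X\}$, let $H^k\subset W^k$ be the closure of $V\times H$. Let $L^k(H,J)\subset M$ be the subscheme on which the $\sigma_j$, $j\in J$, agree and lie in $H^k$. We maintain the following properties.
\begin{enumerate}
\item[(a)] Each $H^k$ is smooth over $M$ wherever $W^k$ is. At its other points, the pair $(W^k,H^k)$ is \'etale locally the product of $\{u_1u_2=\tau\}$ with an affine space and a linear subspace.
\item[(b)] The scheme $H^k\cap H'^k$ is the disjoint union of the $G^k$, where $G$ runs through the components of $H\cap H'$.
\item[(c)] For $H_J\in\cG$, the scheme $L^k(H,J)$ is the sum of the divisors $B_{\alpha_p}$ with $\alpha_p\subset H_J$ and $p>k$.
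\end{enumerate}
For $k=0$, properties (a) and (b) are clear, and (c) is \eqref{ideal}.

Let $\alpha_{k+1}=G_I$ and $B=B_{G_I}$. By (c), $L^k(G,I)=B$. Choose $i\in I$, and let $W^{k+1}$ be the blowup of $W^k$ along the nonsingular center $\sigma_i(B)$.

Suppose that $J$ meets $I$, and let $H\in\cS\cup\{X\}$. By (b), a point of $B\cap L^k(H,J)$ lies in $L^k(G',I\cup J)$ for a component $G'$ of $G\cap H$. If $G'_{I\cup J}$ is strictly smaller than $G_I$, this locus is empty by (c). Therefore
\begin{equation}\label{miss}
B\cap L^k(H,J)=\emptyset\quad\text{unless } G\subset H \text{ and } J\subset I .
\end{equation}
Taking $H=X$ and $J=\{i,j\}$, we see that the center misses $\sigma_j$ for $j\notin I$. So $W^{k+1}$ is a family, by Lemma \ref{screen}. Taking $J=\{i\}$, we see that the center misses $H^k$ when $H\not\supset G$.

Now let $H\supset G$. Near a point of the center, let $r$ be an equation of $B$. Let $f_1,\dots,f_c$ be equations of $H^k$ with independent differentials along the fibers. The center lies in $H^k$, so $\sigma_i^*f_p=b_pr$ for functions $b_p$ on $M$. Use $z_p=f_p-b_pr$ among the coordinates of Lemma \ref{screen}. Then
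\begin{equation}\label{linear}
H^{k+1}=\{v_p+b_ps=0,\ 1\le p\le c\},
\end{equation}
because the right side is flat over $M$ and is correct off $B$. This gives (a). It also shows that the ideal of $H^{k+1}$ is the pullback of the ideal of $H^k$, divided by the equation of the exceptional divisor. This operation commutes with sums of ideals, which gives (b).

If $G\subset H$ and $J\subset I$, then \eqref{linear} and Lemma \ref{screen} (2) give $L^{k+1}(H,J)=L^k(H,J)-B$. In all other cases the locus is unchanged. This follows from \eqref{miss} if $J$ meets $I$, and otherwise from the fact that the sections indexed by $J$ miss the center. Thus (c) holds.

Put $W=W^l$. By (c), its sections miss $\tD$, and they are disjoint when $M=X_\cS\{n\}$. Property (a) gives the flatness and transversality in Theorem \ref{C} (2).

\medskip

\noindent{\em Proof of the converses in Theorems \ref{A} (4) and \ref{B} (4).}
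Let $D$ be reduced of positive dimension. Restrict the constructions to an open subset of $X$ on which $D$ is nonsingular, connected and of positive dimension. There Theorem \ref{C} applies with $\cS=\{D\}$. Order $\cG$ by listing the $D_S$ with $|S|$ decreasing, and then the $X_I$ with $|I|$ decreasing. Pull both constructions back to a common modification.

We claim that they agree. Suppose they agree up to $W_k$. By (a), (c) and Lemma \ref{scale} (4), the scale $\Gamma_i$ is $\sigma_i^{-1}(Z_k)$. So for $|S|=k$, the divisor $R_S$ is the locus where the sections indexed by $S$ agree and lie in $Z_k$. By (c) it is the pullback of $B_{D_S}$. Hence the constructions agree up to $W_{k-1}$. In the same way $Q_I$ is the pullback of $B_{X_I}$.

The conditions in Theorems \ref{A} (4) and \ref{B} (4) are those of Theorem \ref{C} (4) for $\cS=\{D\}$. Since modifications are surjective, the divisors in question have a common point.
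\hfill$\Box$

\section{Some more properties}

\subsection{Stable degenerations}\label{stable}
Let $F$ be the fiber over $m$ of one of our families. Let $\phi$ be an automorphism of $F$ over $X$ which fixes the labeled points and preserves $F\cap\tD$. We show that $\phi$ is the identity.

It is the identity on the root. Every screen lies on the path from the root to a labeled point, so $\phi$ preserves each screen. Arguing by induction, let $C$ be a screen, and suppose that $\phi$ is the identity on its parent $P$.

When $C$ was inserted, the sections in its label set met its affine part in points $q_j$. Later blowups changed $C$ only at these points. So $\phi$ descends to an automorphism of $\PP^d$ which fixes the hyperplane at infinity pointwise and fixes every $q_j$. It has the form $v\mapsto\lambda v+b$, and it is the identity if two of the $q_j$ differ. This settles the screens inserted over $Q_I$ and over $B_{X_I}$. In the remaining cases we may assume that all the $q_j$ equal one point $q$. Taking $q$ as the origin, $\phi$ acts by $v\mapsto\lambda v$.

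\medskip

\noindent{\em Screens over $R_S$.}
By $(*)$, the screen $C$ was inserted using the scale $\Gamma_i$ of a section $\sigma_i$. Let $P^\circ\subset P$ be an open neighborhood of $P\cap C$ which avoids the other double loci. Let $F^\circ$ be the union of $P^\circ$ and the part of $C$ not lying over $q$. This open subset of $F$ is unaffected by later blowups.

By Lemma \ref{screen} (3), $F^\circ$ is the hypersurface $es=0$ in a line bundle over $P^\circ$. On both of its components, $\phi$ acts by $s\mapsto\lambda^{-1}s$. Since $F^\circ$ is reduced, $\phi$ is given by this formula on $F^\circ$. By Lemma \ref{scale} (2), the scheme $F^\circ\cap\tD$ is the graph of $h$ over $\widehat Z_m\cap P^\circ$. Its image under $\phi$ is the graph of $\lambda^{-1}h$. By the definition of a scale, $h$ is not zero on $\widehat Z_m\cap P^\circ$. Hence $\lambda=1$.

\medskip

\noindent{\em Screens over $B_{G_I}$, $G\in\cS$.}
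Here we assume only that $\phi$ preserves $F\cap\tD$ as a set. By \eqref{linear}, each $H\supset G$ cuts out an affine subspace $A_H$ of dimension $\dim H$ in the affine part of $C$. It contains $A_G$. By (c), the locus for $(G,I)$ is empty once $C$ has been inserted, so $q\notin A_G$.

The map $\phi$ preserves the union of the $A_H$, where $H$ runs through the irreducible components of $D$ containing $G$. So $\phi(A_H)\subset A_{H'}$ for some such $H'$. The space $\phi(A_H)$ is parallel to $A_H$, and $A_H$ meets $A_{H'}$. Hence $A_H\subset A_{H'}$. By (b), a component of $H\cap H'$ then has dimension $\dim H$, so $H=H'$. Thus $\phi$ preserves each $A_H$, and also their intersection $A_G$. As $q\notin A_G$, we get $\lambda=1$.

\medskip

This completes the proofs of Theorems \ref{A}, \ref{B} and \ref{C}.

\subsection{Group action by $S_n$}
The symmetric group acts on the spaces of Theorem \ref{C}, by their definition. The spaces and families of Theorems \ref{A} and \ref{B} can also be chosen equivariant. Indeed, every modification of an $S_n$-variety is dominated by an equivariant one: take the closure of $V$ in the fiber product of its translates, and resolve equivariantly. Scales are unique, and subsets of equal size are treated simultaneously. So each step is then equivariant.

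\subsection{Remark}
The additional properties in Theorem \ref{C} (2) fail for general $D$. In part (1) below, the fibers are not assumed to be FM degenerations.

\begin{Prop}\label{cusp}
Let $X=\CC^2$, $D=\{y^2=x^3\}$ and $n=1$. Let $M$ be a compactification of $U$. Let $W\ra M\times X$ be proper, and an isomorphism over $U\times X$ and over $M\times U$. Assume that $W\ra M$ has the \'etale local form required in subsection \ref{intro}, and that the components of its fibers are nonsingular. Assume that $\tD$ is flat over $M$, and that the tautological section extends into the smooth locus and misses $\tD$. Then there is a fiber $F$ with the following properties.
\begin{enumerate}
\item $\tD$ contains a double curve of $F$. Infinitely many automorphisms of $F$ over $X$ fix the labeled point and preserve the set $F\cap\tD$.
\item Suppose also that $W$ is a family in the sense of subsection \ref{intro}, that $M$ and $W$ are nonsingular, and that $M\setminus U$ has simple normal crossings. Then $F$ is not stable.
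\end{enumerate}
\end{Prop}

\begin{proof}
Let $T=\operatorname{Spec}\CC[t]_{(t)}$, and lift the arc $(t,0)$ to $\gamma:T\ra M$. Let $F$ be the special fiber of $W_T$. Along its double curves, $W_T$ has equations $u_1u_2=t^k$. Resolve these by inserting chains of ruled surfaces. We get a regular scheme $W'$ whose special fiber $F'$ is reduced, with nonsingular components meeting transversally and no triple points.

\emph{Claim. The map $g:W'\ra T\times X$ is a sequence of blowups at nonsingular points of the special fibers.}

Let $F_0\subset F'$ be the transform of $X$. By purity \cite[IV, 21.12.12]{EGA}, the exceptional locus of $g$ is the union of the other components. So the curves contracted by $F_0\ra X$ are double curves. The double curves on $F_0$ are nonsingular and disjoint. Hence $F_0$ is the blowup of $X$ at distinct points.

Suppose some component mapped onto $D$. Since the fibers of $g$ are connected, the transform of $D$ in $F_0$ would be a double curve. It would be nonsingular, so it would meet an exceptional curve over the cusp, which is impossible. Thus every component other than $F_0$ is contracted to a point.

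Let $F_p$ be the union of the components contracted to one point $p$. It meets the rest of $F'$ in the exceptional curve $\ell\subset F_0$ over $p$. The ideal $\mathfrak m_p\cO_{W'}$ is contained in $\cO(-F_p)$. Along $F_p\setminus\ell$, both are generated by $t$. Along $\ell$, they have the same restriction to $F_0$, so they agree by Nakayama's lemma. Hence $g$ factors through the blowup of $T\times X$ at $p$, and the exceptional plane pulls back to $F_p$.

The line at infinity of this plane pulls back to $\ell$. Only one component of $F_p$ meets $\ell$, and it must be the transform of the plane. The others map to complete subvarieties of the affine part $\Aff^2$, that is, to points. We can now repeat the argument over the chart $T\times\Aff^2$. The claim follows by induction on the number of components.

(1) Let $C_1,C_2,\dots$ be the screens on the path from $F_0$ to the labeled point. The section passes through their centers, so $C_k$ has affine coordinates $((x-t)/t^k,\,y/t^k)$. The screen $C_1$ exists because the arc tends to a point of $D$. In its coordinates $(\xi,\eta)$, the transform of $D$ is $\eta^2=t(1+\xi)^3$. This still meets the section, so $C_2$ exists. Writing $(\xi,\eta)=e(v_1,v_2)$ and $t=es$, the transform becomes
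\begin{equation}\label{neck}
ev_2^2=s(1+ev_1)^3 .
\end{equation}
It contains the double curve $e=s=0$, which maps onto a double curve of $F$. It misses the affine part of $C_2$.

Choose an end screen among $C_2$ and its descendants. It is not one of the inserted ruled surfaces, so it is a component of $F$. It meets $\tD$ at most in its line at infinity. Take its homotheties, centered at the labeled point if that point lies on it, and extend them by the identity. These are the required automorphisms.

(2) Since $M\setminus U$ has simple normal crossings, $M$ dominates the first two blowups of the embedded resolution of the cusp. These separate $D$ from the line $y=0$. Hence $x$ vanishes on every boundary curve through $\gamma(0)$. As $W$ is nonsingular, each function $\tau$ in a local form $u_1u_2=\tau$ cuts out a nonsingular boundary curve. So $\tau$ divides $x$, and $\gamma^*\tau$ has order one. Thus $W'=W_T$, and $F$ is a chain $F_0\cup C_1\cup\dots\cup C_k$ with $k\ge2$.

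If $k\ge3$, then $C_k$ is disjoint from $\tD$, and its homotheties show that $F$ is not stable.

If $k=2$, act by the identity on $F_0$, by the homothety of ratio $\lambda$ on $C_1$, and by the homothety of ratio $\lambda^{-1}$ on $C_2$. Near $C_1\cap C_2$ this multiplies both $e$ and $s$ by $\lambda$. It preserves the restriction $ev_2^2=s$ of \eqref{neck} to $F$. On the rest of the affine part of $C_1$, the equation $\eta^2=0$ is preserved. Near $F_0\cap C_1$, write $(x-t,y)=e(v_1,v_2)$ and $t=es$. There $F\cap\tD$ has the equation $v_2^2=ev_1^3$, and the action rescales only $s$. So the scheme $F\cap\tD$ is preserved for every $\lambda$.
\end{proof}

\subsection{Examples}

\subsubsection{One point and a hypersurface}
Let $D=\{f=0\}$ and $n=1$. On $X\times X$, write the equation of $X\times D$ as $r+\sum z_pf_p$, where $r$ is $f$ pulled back from the first factor and the $z_p$ cut out the diagonal. Then $h=-\sum v_pf_p$ shows that $D$ itself is the scale of the diagonal. The family is the blowup of $X\times X$ along the diagonal copy of $D$, pulled back to a log resolution of $(X,D)$.

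Over $x\in D$, the scheme $\tD$ meets the screen in the hyperplane $s+df_x(v)=0$. At a nonsingular point of $D$ this is an affine hyperplane missing the labeled point. At a singular point it is the hyperplane at infinity, and the screen is rigidified by the scheme structure of $F\cap\tD$ alone.

\subsubsection{Two lines}
Let $X=\CC^2$, $D=\{xy=0\}$ and $n=1$. Then $X_\cS\{1\}$ is the blowup of the origin. Over a corner of its boundary, the fiber is a chain of three surfaces: the blowup of $X$, the blowup of $\PP^2$ at a point, and $\PP^2$. The expansion used in \cite{Mok} over the origin has four components passing through one point.

\end{document}
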